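\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rk}{\mathrm{rk}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Char}{\mathrm{Char}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\BUp}{BU(n)^{\wedge}_{p}}

\begin{document}
\title[Maps from $BG$ to $BU(n)$ in small rank]{Maps from $BG$ to $BU(n)$ for a Finite Group $G$ of Small Rank: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite group $G$, a map $BG\to BU(n)$ determines at each prime a character of a Sylow subgroup that respects fusion in $G$. Jackson proved that every family of such characters of degree $n$ arises in this way when $G$ has rank at most two, and that the family determines the homotopy class if in addition $G$ has rank one or odd order. We give a short proof that uses no classification of $p$-groups, no fusion theorem and no homology decomposition. The uniqueness statement is obtained for all groups of rank at most two and $2$-rank at most one.

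{\it 2020} MSC: 55R37, 55S35, 20D15, 20D45
\end{abstract}

\section{Introduction}
The aim of this paper is to give a simple proof of Jackson's results \cite{J} comparing maps $BG\to BU(n)$ with characters of Sylow subgroups. We fix a finite group $G$ and, for each prime $p$ dividing $|G|$, a Sylow $p$-subgroup $G_p$. We write $\Char_n^G(G_p)$ for the set of complex characters of $G_p$ of degree $n$ that extend to class functions on $G$. The $p$-rank $\rk_p(G)$ is the largest $r$ such that $G$ contains $(\mathbb Z/p)^r$, and $\rk(G)$ is the largest of the $p$-ranks. The largest normal $p$-subgroup of a group $A$ is denoted by $O_p(A)$.

By the Dwyer--Zabrodsky theorem, the restriction to $BG_p$ of a map $BG\to\BUp$ comes from a representation of $G_p$. Taking its character gives a function
$$\phi_{G,p}:[BG,\BUp]\longrightarrow\Char_n^G(G_p)$$
(see Section \ref{sec:map}). Completion gives a bijection from $[BG,BU(n)]$ to $\prod_{p\mid|G|}[BG,\BUp]$ (see \cite{JMO2}), and the map to be studied is the composite
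$$\psi_G:[BG,BU(n)]\xrightarrow{\ \cong\ }\prod_{p\mid|G|}[BG,\BUp]\xrightarrow{\ \prod\phi_{G,p}\ }\prod_{p\mid|G|}\Char_n^G(G_p).$$
We prove the following three theorems for every $n$.

\begin{theorem}\label{thm:rk1}
If $\rk(G)\le1$, then $\psi_G$ is bijective.
\end{theorem}

\begin{theorem}\label{thm:odd}
If $\rk(G)\le2$ and $|G|$ is odd, then $\psi_G$ is bijective. More generally, this holds whenever $\rk(G)\le2$ and $\rk_2(G)\le1$.
\end{theorem}

\begin{theorem}\label{thm:rk2}
If $\rk(G)\le2$, then $\psi_G$ is surjective.
\end{theorem}

Except for the second sentence of Theorem \ref{thm:odd}, these are the main theorems of \cite{J}. Their stable counterparts, which need no hypothesis on the rank, are due to Jackowski and Oliver \cite{JO} and, for fusion systems, to Cantarero, Castellana and Morales \cite{CCM}. Jackson uses a homology decomposition and Goldschmidt's conjugation family to reduce to a bound on the ranks of certain groups $N_G(P)/P$. He checks the bound case by case, relying on Blackburn's classification of $p$-groups of rank two, on results about metacyclic groups and $3$-groups of maximal class, and on Thomas's classification of $2$-groups of small rank with an automorphism of odd order. The later studies of fusion in rank two by D\'iaz, Ruiz and Viruel \cite{DRV} and by Craven and Glesser \cite{CG} also go through lists of groups.

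We keep Jackson's plan of killing obstructions by a rank bound, but we never determine the subgroups $P$. Instead we let $\Aut(P)$ act on the Frattini quotient of a small characteristic subgroup. This vector space has dimension at most two for odd $p$. For $p=2$ it has dimension at most four and carries a quadratic map, which reduces the bound to the fact that $\GL_3(2)$, $O_4^+(2)$ and $O_4^-(2)$ have dihedral Sylow $2$-subgroups. On the topological side, ordinary obstruction theory on the complex of all $p$-subgroups replaces both the decomposition and the fusion theorem.

Several of the ideas are borrowed. Treating one conjugacy class of subgroups at a time follows Dwyer \cite{D} and Jackowski, McClure and Oliver \cite{JMO1}, and the description of the obstruction groups by subgroup complexes is Grodal's \cite{Gr}. Lemma \ref{lem:van} is known from \cite{Gr,JMO1}; we prove it by the transfer method of Brown \cite{Br} and Webb \cite{W}. The characteristic subgroup goes back to Thompson, and its version for $p=2$ appears in work of Benson, Grodal and Henke \cite{BGH}. The dimension bounds are classical in nature: the one for odd $p$ is standard in local group theory, and the one for $p=2$ is an easy special case of MacWilliams's four generator theorem \cite{M}. We prove all of these facts in the form in which they are needed.

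\section{Mapping spaces and characters}\label{sec:map}
Since $\psi_G$ is a product, we may work with one prime $p$ at a time. The only deep result that we quote is the one that is already needed to define $\psi_G$.

\begin{theorem}[Dwyer and Zabrodsky \cite{DZ}; see also {\cite[Section 5]{CCM}}]\label{thm:dz}
For a finite $p$-group $P$, the assignment $\rho\mapsto B\rho$ is a bijection from the conjugacy classes of homomorphisms $\rho:P\to U(n)$ to $[BP,\BUp]$. The component of $B\rho$ in $\map(BP,\BUp)$ is weakly equivalent to $BC_{U(n)}(\rho(P))^\wedge_p$.
\end{theorem}

Let $X=\map(EG,\BUp)$, with $G$ acting through $EG$. For $H\le G$ the fixed set $X^H$ is $\map(EG/H,\BUp)$, and $EG/H$ is a model for $BH$. In particular $\pi_0(X^G)=[BG,\BUp]$.

A point of $X^G$ lies in $X^P$ for every $p$-subgroup $P$, so it determines a character of each $P$. These characters are compatible with restriction and conjugation, so they are the restrictions of one class function on $G$. Thus $\phi_{G,p}$ does take values in $\Char_n^G(G_p)$.

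Conversely, fix $\chi\in\Char_n^G(G_p)$ and extend it to a class function. By Sylow's theorem, the restriction to any $p$-subgroup $P$ is a character that depends only on $\chi$. Let $Y_P$ be the corresponding path component of $X^P$. Then
$$Y_Q\subseteq Y_P\ \text{ for }P\le Q,\qquad gY_P=Y_{gPg^{-1}}\ \text{ for }g\in G.$$
In particular, the group $W_P=N_G(P)/P$ acts on $Y_P$.

\begin{lemma}\label{lem:Y}
The space $Y_P$ is simply connected. Each $\pi_iY_P$ is a finitely generated module over the $p$-adic integers $\mathbb Z_p$, on which $C_G(P)$ acts trivially.
\end{lemma}

\begin{proof}
By Schur's lemma, the centralizer in Theorem \ref{thm:dz} is a product of unitary groups. This gives simple connectivity and finite generation. An element of $C_G(P)$ acts on the aspherical space $EG/P$ by a map inducing the trivial outer automorphism of its fundamental group $P$. This map is homotopic to the identity, and hence so is the induced self-map of $Y_P$.
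\end{proof}

\section{Obstruction theory}
We write $H_W^*(B,B';M)$ for the cohomology of the Borel construction $EW\times_W(B,B')$ with coefficients in a $W$-module $M$. The cone on a complex $\Delta$ is denoted by $c\Delta$; it is a point if $\Delta$ is empty.

\begin{definition}
For a finite group $W$, let $\Delta(W)$ be the simplicial complex of chains of nontrivial elementary abelian $p$-subgroups of $W$. Put
$$\Lambda^j(W;M)=H^j_W(c\Delta(W),\Delta(W);M).$$
\end{definition}

We will use Quillen's observation that the inclusion of $\Delta(W)$ into the complex of chains of all nontrivial $p$-subgroups of $W$ is a homotopy equivalence \cite[Proposition 2.1]{Q}.

\begin{lemma}\label{lem:ext}
Let $W=W_P$, and let $(B,B')$ be a $W$-CW pair such that $H_W^{i+1}(B,B';\pi_iY_P)=0$ for all $i\ge2$. Then every $W$-map $f:B'\to Y_P$ extends to a $W$-map $B\to Y_P$.
\end{lemma}

\begin{proof}
The pair $EW\times(B,B')$ is free and $Y_P$ is simply connected. Ordinary obstruction theory therefore gives a $W$-map $F:EW\times B\to Y_P$ with $F(u,b)=f(b)$ for $b\in B'$. Since $W$ acts freely on $EG/P$, there is a $W$-map $s:EG/P\to EW$. The formula
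$$\tilde f(b)(e)=F(s(e),b)(e)\qquad(b\in B,\ e\in EG/P)$$
defines a $W$-map $\tilde f:B\to X^P$ extending $f$. Its values lie in the component $Y_P$ because $s$ is homotopic, as an ordinary map, to a constant.
\end{proof}

\begin{proposition}\label{prop:obs}
If $\Lambda^{i+1}(W_P;\pi_iY_P)=0$ for all $i\ge2$ and all $p$-subgroups $P$, then $\chi$ is in the image of $\phi_{G,p}$. If $\Lambda^i(W_P;\pi_iY_P)=0$ for all such $i$ and $P$, then $\chi$ has at most one preimage.
\end{proposition}

\begin{proof}
Let $K$ be the complex of chains of $p$-subgroups of $G$, the trivial subgroup included. Build $K$ by adding the conjugacy classes of vertices in order of nonincreasing subgroup size. Adding the class of $P$ attaches $G\times_{N_G(P)}c\Delta_P$ along $G\times_{N_G(P)}\Delta_P$, where $\Delta_P$ is the complex of chains of $p$-subgroups strictly containing $P$. The group $P$ fixes $\Delta_P$ pointwise.

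The map $Q\mapsto N_Q(P)$ deforms $\Delta_P$ onto the complex of nontrivial $p$-subgroups of $W_P$. Hence the $W_P$-equivariant inclusion $\Delta(W_P)\to\Delta_P$ is a homotopy equivalence, and
$$H^j_{W_P}(c\Delta_P,\Delta_P;M)\cong\Lambda^j(W_P;M).$$

For the first assertion, we construct inductively a $G$-map $f:K\to X$ sending each vertex $Q$ into $Y_Q$. When we reach $P$, the map is already defined on $\Delta_P$. It takes $\Delta_P$ into $X^P$, and in fact into $Y_P$, since $Y_Q\subseteq Y_P$ for $Q>P$. By Lemma \ref{lem:ext} it extends to a $W_P$-map $c\Delta_P\to Y_P$, which completes the step. At the end, the vertex $1$ is fixed by $G$, so $f(1)\in X^G$. The edge from $1$ to $G_p$ gives a path in $X^{G_p}$ from $f(1)$ into $Y_{G_p}$. Thus $f(1)$ has character $\chi$.

For the second assertion, let $x_0,x_1\in X^G$ both have character $\chi$, so that both lie in every $Y_P$. The same induction constructs a $G$-homotopy $K\times I\to X$ between the constant maps $x_0$ and $x_1$, sending each $\{Q\}\times I$ into $Y_Q$. This time Lemma \ref{lem:ext} is applied to $(c\Delta_P,\Delta_P)\times(I,\partial I)$, whose cohomology in degree $i+1$ is $\Lambda^i(W_P;\pi_iY_P)$. The restriction to $\{1\}\times I$ is a path in $X^G$ from $x_0$ to $x_1$.
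\end{proof}

\section{Vanishing obstruction groups}
The two vanishing statements that we need come from a single formula for cocycles.

\begin{lemma}\label{lem:van}
Let $W$ be a finite group and $M$ a finitely generated $\mathbb Z_pW$-module.
\begin{enumerate}
\item $\Lambda^j(W;M)=0$ for $j>\rk_p(W)$.
\item If a normal subgroup $L$ of $W$ has order divisible by $p$ and acts on $M$ through a $p$-group, then $\Lambda^j(W;M)=0$ for all $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Delta=\Delta(W)$, and let $C_*$ be the chain complex of $(c\Delta,\Delta)$. A basis of $C_j$ is given by the chains $\sigma=(E_1<\dots<E_j)$, with the empty chain in degree zero. If $R_*$ is a free $\mathbb ZW$-resolution of $\mathbb Z$ of finite type, then $\Lambda^*(W;M)$ is the cohomology of $\Hom_W(R_*\otimes C_*,M)$.

Let $T$ be a Sylow $p$-subgroup of $W$. Let $C'_*$ be spanned by the chains that are fixed by some nonidentity element of $T$. We claim that $C'_*$ is acyclic. If $T=1$ it is zero. Otherwise it is the shifted augmented chain complex of $\bigcup_{1\ne Q\le T}\Delta^Q$. Each $\Delta^Q$ is contractible by the inequalities
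$$E\ge C_E(Q)\le C_E(Q)Z\ge Z,$$
where $Z$ is a central subgroup of $Q$ of order $p$. Intersections of the $\Delta^Q$ are again of this form, so the claim follows from the Mayer--Vietoris sequence.

The composite $R_*\otimes C_*\to C_*\to C_*/C'_*$ is therefore a homology isomorphism between nonnegative complexes of free $\mathbb ZT$-modules, and so it is a $T$-chain homotopy equivalence. The transfer from $T$ to $W$ is onto in cohomology, as $[W:T]$ is invertible in $\mathbb Z_p$. Hence every class in $\Lambda^j(W;M)$ is represented by the pullback of a cochain on $C_j$ of the form
\begin{equation}\label{eq:tr}
\sigma\longmapsto\sum_{wT\in W/T}w\,u(w^{-1}\sigma),
\end{equation}
where $u:C_j\to M$ is a $T$-map that vanishes on $C'_j$. Since $C_j=0$ for $j>\rk_p(W)$, this proves (1).

For (2), suppose first that $M$ is simple. Then $pM=0$, and $M^L$ is a nonzero submodule, so $L$ acts trivially. Given $\sigma$, choose a Sylow $p$-subgroup of $W$ containing all its terms. This subgroup meets $L$ in a nontrivial normal subgroup, so its center contains an element $z\in L$ of order $p$. As $z$ fixes $\sigma$ and acts trivially on $M$, the summands in \eqref{eq:tr} are constant on each $\langle z\rangle$-orbit of cosets. An orbit of size $p$ contributes zero. If $zwT=wT$, then $w^{-1}zw\in T$ fixes $w^{-1}\sigma$, so this summand is zero too. Thus $\Lambda^j(W;M)=0$.

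Long exact sequences now give (2) for finite $M$. In general, multiplication by $p$ on $M$ has finite kernel and cokernel, so it is bijective on $\Lambda^j(W;M)$. This finitely generated $\mathbb Z_p$-module is then zero by Nakayama's lemma.
\end{proof}

This reduces our problem to one about automorphisms of $p$-groups.

\begin{theorem}\label{thm:rnk}
For a $p$-subgroup $P$ of $G$, put $A_P=N_G(P)/C_G(P)$. Suppose that $\rk_p(A_P/O_p(A_P))\le d$ for every $P$. If $d=2$, then $\phi_{G,p}$ is surjective. If $d=1$, then $\phi_{G,p}$ is bijective.
\end{theorem}

\begin{proof}
Inner automorphisms of $P$ lie in $O_p(A_P)$, so there is a surjection $W_P\to A_P/O_p(A_P)$. Let $L$ be its kernel. By Lemma \ref{lem:Y}, $L$ acts on $\pi_iY_P$ through a $p$-group. If $p$ divides $|L|$, then Lemma \ref{lem:van}(2) applies. If not, then $\rk_p(W_P)\le d$ and Lemma \ref{lem:van}(1) applies. In both cases $\Lambda^j(W_P;\pi_iY_P)=0$ for $j>d$, and Proposition \ref{prop:obs} gives the result.
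\end{proof}

\section{Finite groups, part I}
In this section we prove Theorems \ref{thm:rk1} and \ref{thm:odd}. We use three textbook facts about a finite $p$-group $P$ \cite[Theorems 5.3.11, 5.3.2, 5.1.4]{Go}. First, by Thompson's critical subgroup theorem, $P$ has a characteristic subgroup $C$ such that $C/Z(C)$ is elementary abelian and no nontrivial $p'$-automorphism of $P$ is trivial on $C$. Second, a $p'$-automorphism is trivial if it acts trivially on all factors of an invariant normal series. Third, it is trivial if it acts trivially on $P/\Phi(P)$.

\begin{lemma}[See {\cite[Section 2]{BGH}}]\label{lem:D}
Every finite $p$-group $P$ has a characteristic subgroup $D$ with the following properties.
\begin{enumerate}
\item $\Phi(D)$ is elementary abelian and central in $D$. If $p$ is odd, then $x^p=1$ for all $x\in D$.
\item The kernel of the action of $\Aut(P)$ on $V=D/\Phi(D)$ is a $p$-group.
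\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ as above. Commutators and $p$th powers in $C$ are central, and $[x,y]^p=[x^p,y]=1$. Let $e=p$ for odd $p$ and $e=4$ for $p=2$. Then $p$ divides $\binom e2$, so $\theta(x)=x^e$ is an endomorphism of $C$. Put $D=\ker\theta$. The commutators and $p$th powers that generate $\Phi(D)$ are central of order dividing $p$, which gives (1).

A $p'$-automorphism of $P$ that is trivial on $V$ is trivial on $D$. It is then trivial on each $\ker\theta^{k+1}/\ker\theta^k$, because $\theta^k$ embeds this group equivariantly in $D$. Hence it is trivial on $C$, and so on $P$. This gives (2).
\end{proof}

We keep the notation $D$ and $V$ from now on. For $p=2$, squaring defines an $\Aut(P)$-equivariant map
$$q:V\to\Phi(D),\qquad q(x\Phi(D))=x^2,$$
whose values generate $\Phi(D)$. It is quadratic: in additive notation, $b(v,w)=q(v+w)-q(v)-q(w)$ is the bilinear commutator pairing. We will apply Chevalley's theorem \cite[I.2]{S}, which says that polynomials over a finite field without constant terms have a common nonzero root if their degrees add up to less than the number of variables.

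\begin{lemma}\label{lem:dim}
Suppose that $r=\rk(P)\le2$. If $p$ is odd, then $\dim V\le2$. If $p=2$, then $\dim V\le2r$.
\end{lemma}

\begin{proof}
Let $p$ be odd. If $D$ is abelian there is nothing to prove, so choose $x\in D\setminus Z(D)$. Commuting elements of $D$ generate an elementary abelian group, which has order at most $p^2$. Hence $|Z(D)|=p$ and $C_D(x)=\langle x,Z(D)\rangle$. The homomorphism $y\mapsto[x,y]$ from $D$ to $Z(D)$ has kernel $C_D(x)$, so $|D|\le p^3$. Since $\Phi(D)\ne1$, we get $\dim V\le2$.

Let $p=2$ and $|\Phi(D)|=2^s$. If $q$ vanishes on a subspace $U$, then the preimage of $U$ in $D$ is elementary abelian, so
\begin{equation}\label{eq:iso}
s+\dim U\le r.
\end{equation}
If $s=0$, take $U=V$. If $s=r$, then the $s$ coordinates of $q$ have no common nonzero root, so $\dim V\le2s$. There remains the case $s=1$, $r=2$. If $\dim V\ge5$, choose $v\ne0$ with $q(v)=0$. The equations $q(w)=0$ and $b(v,w)=0$ have a nonzero solution in a complement of $\langle v\rangle$, since their degrees add up to at most three. Then $q$ vanishes on the plane $\langle v,w\rangle$, contrary to \eqref{eq:iso}.
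\end{proof}

\begin{proposition}\label{prop:odd}
The map $\phi_{G,p}$ is bijective if $p$ is odd and $\rk_p(G)\le2$, and also if $p=2$ and $\rk_2(G)\le1$.
\end{proposition}

\begin{proof}
For each $p$-subgroup $P$ we have $\dim V\le2$. By Lemma \ref{lem:D}(2), $A_P/O_p(A_P)$ is a subquotient of $\GL_2(p)$, whose order is not divisible by $p^2$. Apply Theorem \ref{thm:rnk} with $d=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:rk1} and \ref{thm:odd}]
Proposition \ref{prop:odd} applies to every prime dividing $|G|$.
\end{proof}

\section{Finite groups, part II}
Only the prime $2$ is left, and one more rank bound will take care of it.

\begin{proposition}\label{prop:p2}
If $P$ is a finite $2$-group of rank at most two and $A\le\Aut(P)$, then $\rk_2(A/O_2(A))\le2$.
\end{proposition}

\begin{proof}
We show that a Sylow $2$-subgroup of $A/O_2(A)$ is a subquotient of the dihedral group $D_8$ of order eight. This suffices, since all such subquotients have rank at most two.

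We know that $\dim V\le4$. By Lemma \ref{lem:D}(2), the elements of $A$ that act trivially on all composition factors of the $A$-module $V$ form a normal $2$-subgroup. If these factors have dimension at most three, then $A/O_2(A)$ is a subquotient of $\GL_3(2)$ or of $\GL_2(2)\times\GL_2(2)$. The Sylow $2$-subgroups of these groups are $D_8$ and $(\mathbb Z/2)^2$, and we are done.

So assume that $V$ is irreducible of dimension four; in particular $\Phi(D)\ne1$. A Sylow $2$-subgroup $T$ of $A$ fixes some nonzero linear form $\lambda$ on $\Phi(D)$. Then $f=\lambda\circ q$ is a nonzero $T$-invariant quadratic form on $V$. Let $R$ be the radical of the alternating form $\lambda\circ b$. We claim that $R=0$.

Suppose first that $A$ fixes $\lambda$. Then $R$ is a submodule, so it is $0$ or $V$. If $R=V$, then $f$ is linear and its kernel is an invariant hyperplane, which is impossible.

Suppose next that $A$ does not fix $\lambda$. The orbit of $\lambda$ has odd size, so $|\Phi(D)|=4$ and $A$ is transitive on the three nonzero elements of $\Phi(D)$. By \eqref{eq:iso}, $q$ vanishes only at $0$. It therefore takes each nonzero value exactly five times, and $f$ has exactly six zeros. Now $f(v+x)=f(v)+f(x)$ for $x\in R$. If $f(x)=1$ for some $x\in R$, then $f$ would have eight zeros. So $f$ vanishes on $R$, its zero set is a union of cosets of $R$, and $|R|$ divides six. As an alternating form has even rank, $\dim R$ is even, and the claim follows.

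Thus the image of $T$ in $\GL(V)$ preserves a nondegenerate quadratic form. It lies in $O_4^+(2)\cong S_3\wr\mathbb Z/2$ or in $O_4^-(2)\cong S_5$, and both have Sylow $2$-subgroup $D_8$. By Lemma \ref{lem:D}(2), this image maps onto a Sylow $2$-subgroup of $A/O_2(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rk2}]
For odd $p$, the map $\phi_{G,p}$ is surjective by Proposition \ref{prop:odd}. For $p=2$, it is surjective by Proposition \ref{prop:p2} and Theorem \ref{thm:rnk}. Hence $\psi_G$ is surjective.
\end{proof}

\end{document}
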